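\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\su}{\mathsf{u}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[1]{\medskip\noindent{\bf\boldmath #1}}

\title{On the motion of a wrinkled curve\\ by its binormal curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{flushright}
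``{\it The time is out of joint.}''

\smallskip
Hamlet, Act I, Scene 5.
\end{flushright}

\begin{abstract}
We describe the weak limits of closed binormal curvature flows of bounded length. If the initial curves converge uniformly to a smooth closed curve, with oscillations of any kind, then every limit is the classical evolution of that curve run at a constant speed $a$. Suppose that the lengths tend to $m$ times the length of the limit. Then every smooth flow is obtained with every speed between a value $a_m<1$ given by helices and a value $a_m^*>1$ given by Euler's elasticae. The first value is optimal, and the second is optimal to first order as $m\to1$. Speeds close to $m$, which the varifold formulation of Jerrard and Smets allows, do not occur. We also answer their question on the average speed of a closed filament.
\end{abstract}

\section{Introduction}

By a \emph{closed solution} of length $\ell$ we mean a smooth map $\gamma:\R\times(\R/\ell\Z)\to\R^3$ such that
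\begin{equation}\label{eq:bf}
\partial_t\gamma=\partial_s\gamma\times\partial_{ss}\gamma,\qquad |\partial_s\gamma|=1 .
\end{equation}
Every smooth closed curve generates such a solution, which depends continuously on it in the smooth topology. Da Rios \cite{DaR} proposed \eqref{eq:bf} as the law of motion of a thin vortex. It has since been connected with the Euler equations under a concentration hypothesis \cite{JeSe}, and with the Gross--Pitaevskii equation through a construction of solutions \cite{dP}. Actual filaments carry Kelvin waves on scales too small to be seen, and these waves store length. Our subject is their effect on the motion that is seen.

The framework for this problem is due to Jerrard and Smets \cite{JeSm1}, who identify a solution with the currents
$$
T_{\gamma,t}(X)=\int_0^\ell X(\gamma(t,s))\cdot\partial_s\gamma(t,s)\,ds,\qquad X\in\mathcal D(\R^3,\R^3).
$$
They proved that solutions of bounded length converge along subsequences to generalized flows made of oriented varifolds. If no length is lost at time zero, the limit coincides with the classical flow as long as the latter is embedded. A weak-strong uniqueness theorem of the same kind holds for energy-variational solutions \cite{ELS}. The work based on the Hasimoto transform \cite{Has}, for which we refer to \cite{BaVe,BLTV,DMV}, deals with singular curves and not with loss of length.

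When length is lost, the generalized formulation no longer determines the motion. It is shown in \cite{JeSm1} that if the varifold has mass $m>1$ per unit length, then there is a generalized flow with currents $T_{\gamma,at}$ for each
$$
a\in[a_m,m],\qquad a_m:=\frac12\Big(\frac3m-m\Big),
$$
and that $a$ may even vary measurably in time. One of these flows was known to be a limit of closed solutions, namely the traveling circle with $a=a_m$. It comes from Kida's explicit solutions \cite{Kid,JeSm2}, and it is related to the slowing down and reversal of vortex rings by Kelvin waves \cite{BHT}. Question~2 of \cite{JeSm1} asks whether all $\gamma$ and all $a\in[a_m,m]$ can be reached.

\begin{defi}\label{def:issue}
A sequence of closed solutions $\gamma_n$ of lengths $\ell_n$ issues from the closed Lipschitz curve $\Gamma$ if $\ell_n\to L<\infty$ and if $\gamma_n(0,\cdot)\to\Gamma$ uniformly, after orientation preserving reparametrizations. If $\Gamma=\gamma(0,\cdot)$ for a closed solution $\gamma$ of length $\ell$, we call $m=L/\ell\geq 1$ the length ratio of the sequence.
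\end{defi}

Nothing is assumed on the shape, the scales or the location of the oscillations. Our main result is that they can only change the clock.

\begin{thm}[Rigidity]\label{thm:rigid}
i) Let $\gamma$ be a closed solution, embedded or not, and let $(\gamma_n)$ issue from $\gamma(0,\cdot)$. There are a subsequence and a constant $a\in\R$ such that
\begin{equation}\label{eq:conv}
T_{\gamma_n,t}\rightharpoonup T_{\gamma,at}\quad\text{in }\mathcal D'(\R^3,\R^3),\qquad\text{for every }t\in\R .
\end{equation}
ii) Let $\Gamma$ be any closed Lipschitz curve whose current is not zero. There is a family of currents $(T^\Gamma_t)_{t\in\R}$ with the following property. For every sequence issuing from $\Gamma$ there are a subsequence and a constant $a\in\R$ such that $T_{\gamma_n,t}\rightharpoonup T^\Gamma_{at}$ for every $t\in\R$.
\end{thm}

It remains to find the possible speeds. For $m>1$ define $a_m^*>1$ as the solution $a$ of
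\begin{equation}\label{eq:astar}
\int_0^\pi\frac{m\cos\vartheta-1}{\sqrt{a-\cos\vartheta}}\,d\vartheta=0,
\end{equation}
and set $a_1^*=1$. The mean of $\cos\vartheta$ for the weight $(a-\cos\vartheta)^{-1/2}$ decreases from $1$ to $0$ as $a$ increases from $1$ to $\infty$. Hence $a^*_m$ is well defined and continuous in $m$, and one finds $a_m^*\sim m/4$ as $m\to\infty$.

\begin{thm}[Realization]\label{thm:real}
For every closed solution $\gamma$, every $m>1$ and every $a\in[a_m,a_m^*]$, there is a sequence issuing from $\gamma(0,\cdot)$, with length ratio $m$, which satisfies \eqref{eq:conv}.
\end{thm}

In particular invisible waves can accelerate any closed filament. They can stop it if $m\geq\sqrt3$, and reverse it if $m>\sqrt3$.

\begin{thm}[Constraints]\label{thm:constr}
There are universal constants $c_0,C_0>0$ such that the constant\footnote{It is defined by \eqref{eq:defa} below. If $\gamma(0,\cdot)$ is embedded, then $\frac{d}{dt}T_{\gamma,t}\neq0$ at $t=0$, and $a$ is also determined by \eqref{eq:conv}.} $a$ of Theorem \ref{thm:rigid} i) satisfies
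$$
a\geq a_m,\qquad |a|\leq m-c_0(m-1),\qquad |a|\leq 1+C_0(m-1)^{4/3}.
$$
\end{thm}

\begin{rem}\label{rem:scope}
i) Theorem \ref{thm:real} answers Question 2 of \cite{JeSm1} positively for $a\in[a_m,a_m^*]$. This includes the case $a=a_m$, which was suggested there by numerics.

ii) By Theorem \ref{thm:constr} the answer is negative near $a=m$, for every $m>1$, among sequences which converge at time zero as curves. The question in \cite{JeSm1} asks only for convergence of currents. We do not exclude that other speeds could be produced by a limit curve with additional strands which cancel as currents at all times.

iii) We have not found the exact largest speed. We expect it to be $a_m^*$, and Theorem \ref{thm:constr} shows that this is correct to first order as $m\to1$.
\end{rem}

The proofs rest on the integrability of \eqref{eq:bf}, in a form which is uniform among solutions of bounded length. For $v\in\C^3$ let $\hat v=\sum v_j\sigma_j$, where $\sigma_j$ are the Pauli matrices, so that $\hat v\hat w=(v\cdot w)I+i\,\widehat{v\times w}$. We write $z=\kappa+i\xi$ and $\HH=\{\kappa>0\}$, and $\|\cdot\|$ denotes the operator norm. For a solution of \eqref{eq:bf} set $u=\partial_s\gamma$ and $w=\partial_t\gamma$. Since $u_t=w_s$ and $u\times w=-u_s$, the system
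\begin{equation}\label{eq:lax}
\partial_sF=\tfrac z2\,\hat u\,F,\qquad \partial_tF=\tfrac12\big(z\hat w-iz^2\hat u\big)F,\qquad F(0,0)=I
\end{equation}
is compatible \cite{Tak}. The \emph{frame} $F(t,s)$ belongs to the group $\cE$ of entire functions $E:\C\to SL_2(\C)$ which are unitary on $i\R$ and satisfy $E(0)=I$. Such functions satisfy $\|E(-\bar z)\|=\|E(z)\|=\|E(z)^{-1}\|$. Define the homomorphism $\pos:\cE\to\R^3$ by $\widehat{\pos E}=2E'(0)$. Then Sym's formula \cite{Sym} reads
$$
\gamma(t,s)=\gamma(0,0)+\pos F(t,s).
$$

The first equation in \eqref{eq:lax} can be solved along any Lipschitz path. Its solution operator is the \emph{holonomy} of the path. It does not depend on the parametrization, it has norm at most $e^{\ell|\kappa|/2}$ for a path of length $\ell$, and it is continuous under uniform convergence of paths of bounded length. For a closed solution, $M=F(0,\ell)$ is the holonomy of the initial curve, $F(t,s+\ell)=F(t,s)M$, and $F(t,s)MF(t,s)^{-1}$ is the holonomy of the curve at time $t$ based at $s$.

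\begin{defi}
Let $M\not\equiv I$ be the holonomy of a closed Lipschitz curve, so that $\Delta=\frac12\tr M$ is not constant. Its spectral cover is the two-sheeted cover
$$
\Sigma=\{(z,\rho)\ :\ z\in\HH,\ \Delta(z)^2\neq1,\ \rho\text{ is an eigenvalue of }M(z)\}.
$$
We denote by $\cH$ the space of real harmonic functions $f$ on $\Sigma$ which are odd under $\rho\mapsto\rho^{-1}$ and satisfy $|f|\leq C\kappa(1+|z|)$ for some $C$.
\end{defi}

The growth rate in space $\Lambda=\log|\rho|$ is a non-zero element of $\cH$, with $|\Lambda|\leq\ell\kappa/2$. A closed solution has a second one, the growth rate in time. For finite-gap solutions these two functions are the real parts of the quasi-momentum and of the quasi-energy, see \cite{Kri,GrSc,CaIv}. What matters here is that the estimates ii)--iv) below involve nothing but the length.

\begin{prop}\label{prop:Omega}
Let $\gamma$ be a closed solution of length $\ell$. For large $\kappa$ one eigenvalue of $M$ has modulus larger than $1$, and defines the upper sheet of $\Sigma$. There is $\Omega\in\cH$ with the following properties.

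i) On the upper sheet, $\Lambda=\ell\kappa/2+O(1/\kappa)$ and $\Omega=\kappa\xi+O(|z|/\kappa)$.

ii) For all $t\in\R$ and $(z,\rho)\in\Sigma$, $\ \|F(t,0)(M-\rho^{-1})\|\leq2e^{t\Omega+\ell\kappa/2}$.

iii) At any two points of $\Sigma$, $\ |\Lambda_1\Omega_2-\Lambda_2\Omega_1|\leq2\ell\kappa_1\kappa_2(|z_1|+|z_2|)$.

iv) Near a point $i\xi$ where $\Delta^2\neq1$, on either sheet, set $\lambda=\partial_\kappa\Lambda(i\xi)$, $\omega=\partial_\kappa\Omega(i\xi)$ and $J=\lambda\partial_\xi\omega-\omega\partial_\xi\lambda$. Then $\ 3\lambda^2/\ell-\ell/4\leq J\leq\ell/2$.
\end{prop}

The next fact explains why a single number survives in the limit.

\begin{prop}\label{prop:dim}
The space $\cH$ has dimension at most two.
\end{prop}

Finally we must return from frames to curves. For $E_1,E_2\in\cE$ set
$$
d(E_1,E_2)=\sup_{z\in\HH}\ \frac2\kappa\log\|E_1(z)E_2(z)^{-1}\|\in[0,\infty].
$$
By the Phragm\'en--Lindel\"of theorem, this distance is finite if and only if $E_1E_2^{-1}$ has exponential type.

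\begin{prop}\label{prop:tree}
Let $M\in\cE$ with $\pos M=0$. For $j=1,2$ let $E_j:\R\to\cE$ be Lipschitz for $d$, with $E_j(s+L_j)=E_j(s)M$. If $d(E_1(0),E_2(0))<\infty$, then the closed curves $\pos E_j:\R/L_j\Z\to\R^3$ define the same current.
\end{prop}

Proposition \ref{prop:dim} is proved by a matrix form of Carleman's method \cite{Car}; counting harmonic functions by the growth of Gram determinants is familiar from \cite{CoMi}. Behind Proposition \ref{prop:tree} is the idea of Hambly and Lyons \cite{HaLy} that large hyperbolic developments see a path up to its tree-like pieces. The difficulty in Theorem \ref{thm:real} is that helices and elasticae are modulationally unstable, on a time scale which vanishes with their size. We do not try to follow the solution. We make the unstable spectral gaps so small that their total logarithmic capacity tends to zero, and we read $a$ from Green's formula. The role of exponentially small gaps is known from the theory of breather gases \cite{ElTo}.

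\medskip
Proposition \ref{prop:Omega} is proved in Section \ref{s2}. Propositions \ref{prop:dim} and \ref{prop:tree} and Theorem \ref{thm:rigid} are proved in Section \ref{s3}, Theorem \ref{thm:real} in Section \ref{s4}, and Theorem \ref{thm:constr} in Section \ref{s5}. Section \ref{s6} answers Question 1 of \cite{JeSm1} and states two open questions.

\section{Proof of Proposition \ref{prop:Omega}}\label{s2}

The \emph{direction} of $\psi\in\C^2\setminus\{0\}$ is the vector $\sn\in S^2$ with components $\psi^*\sigma_j\psi/|\psi|^2$. It identifies the lines of $\C^2$ with the points of $S^2$. If $\psi$ solves the two differential equations in \eqref{eq:lax} and $h=\log|\psi|$, the product rule for the Pauli matrices gives
\begin{equation}\label{eq:h}
h_s=\tfrac\kappa2\,u\cdot\sn,\qquad h_t=\tfrac\kappa2\,w\cdot\sn+\kappa\xi\,u\cdot\sn,\qquad
\sn_s=\kappa\big(u-(u\cdot\sn)\sn\big)-\xi\,u\times\sn .
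\end{equation}

\begin{lem}\label{lem:cone}
Let $u:\R\to S^2$ and $B:\R\to\C^{2\times2}$ be $\ell$-periodic, with $|u_s|+\|B\|\leq k$. There is a universal $C$ such that for $\kappa>Ck$ the monodromy of $\psi_s=(\frac z2\hat u+B)\psi$ has one eigenvalue outside and one inside the unit circle. The directions of the corresponding solutions satisfy $|\sn-u|\leq Ck/\kappa$ and $|\sn+u|\leq Ck/\kappa$ respectively.
\end{lem}
\begin{proof}
By \eqref{eq:h}, the angle $\theta$ between $\sn$ and $u$ satisfies $|\theta_s+\kappa\sin\theta|\leq C'k$. Hence a cap of radius $Ck/\kappa$ around $u$ is invariant for increasing $s$, and one around $-u$ is invariant for decreasing $s$. By Brouwer's theorem each contains a periodic direction. We conclude with $\partial_s\log|\psi|=\frac\kappa2u\cdot\sn+O(k)$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:Omega}.}
The conservation of the mass and energy of the Hasimoto transform \cite{Has} implies that $k=\sup_{t,s}|u_s|=\sup_{t,s}|w|$ is finite. The first assertion follows from Lemma \ref{lem:cone}.

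\step{Step 1: Construction of $\Omega$.}
For $(z,\rho)\in\Sigma$ let $v$ be a unit eigenvector of $M(z)$ for $\rho$, and let $h$ and $\sn$ correspond to $\psi=F(t,s)v$. Then $h(t,s+\ell)=h(t,s)+\Lambda$ and $\sn$ is periodic. The spectral projection on $v$ is $\Pi_\rho=(M-\rho^{-1})/(\rho-\rho^{-1})$. Therefore the function
$$
\varphi_t:=\log\|F(t,0)(M-\rho^{-1})\|=h(t,0)+\varphi_0
$$
is subharmonic on $\Sigma$, and $\varphi_0\leq\log2+\ell\kappa/2$. From \eqref{eq:h} we get $|h(t,0)|\leq|t|\kappa(k+|\xi|)$. For large $\kappa$, Lemma \ref{lem:cone} and $w\cdot u=0$ give the expansion of $\Lambda$ in i) and
\begin{equation}\label{eq:hasy}
h(t,0)=\pm t\kappa\xi+O(|t||z|/\kappa),
\end{equation}
with the plus sign on the upper sheet.

Let $\tilde h$ correspond to $\rho^{-1}$. The projection on $\psi$ along $\tilde\psi$ has norm $|\psi||\tilde\psi|/|\det(\psi,\tilde\psi)|$, and $\det F=1$. Hence
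$$
h(t,0)+\tilde h(t,0)=\log\|F(t,0)\Pi_\rho F(t,0)^{-1}\|-\log\|\Pi_\rho\| .
$$
Since $\|FMF^{-1}\|\leq e^{\ell\kappa/2}$, this is bounded independently of $t$, locally uniformly on $\Sigma$. The subharmonic functions $\varphi_t/t$, $t\geq1$, are locally bounded. Along a sequence $t\to\infty$ they converge in $L^1_{\rm loc}$ to a subharmonic function $\Omega$. By the last identity $\Omega$ is odd, and so it is harmonic. It belongs to $\cH$, and \eqref{eq:hasy} gives i).

\step{Step 2: Proof of ii).}
Fix $t$ and let $U(z)=\max_\rho(\varphi_t-t\Omega)-\ell\kappa/2$, the maximum being taken over the two sheets. By Step 1,
$$
U(z)\leq\log2+C|t|\,\frac{1+|z|}{1+\kappa},
$$
where $C$ depends on $\gamma$. Thus $U$ extends to a subharmonic function on $\HH$, which has at most linear growth and is bounded above on the real axis. Since $F$ and $M$ are unitary on $i\R$, we have $\limsup U\leq\log2$ at every point of $i\R$. The Phragm\'en--Lindel\"of theorem in the two quadrants shows that $U$ is bounded above. The same theorem in $\HH$ then gives $U\leq\log2$, which is ii).

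\step{Step 3: Proof of iii).}
By ii) on both sheets and the bound on $h+\tilde h$, the function $h-t\Omega-s\Lambda/\ell$ is bounded in $(t,s)$. It is also periodic in $s$, with bounded $s$-derivative. For two points of $\Sigma$, integration by parts therefore yields
$$
\int_0^T\!\!\int_0^\ell(\partial_sh_1\partial_th_2-\partial_th_1\partial_sh_2)\,ds\,dt=T(\Lambda_1\Omega_2-\Lambda_2\Omega_1)+O(1).
$$
Set $c_j=u\cdot\sn_j$. By \eqref{eq:h} and $u\times w=-u_s$, the integrand equals
$$
\tfrac14\kappa_1\kappa_2\big[-u_s\cdot(\sn_1\times\sn_2)+2(\xi_2-\xi_1)c_1c_2\big].
$$
We integrate the first term by parts in $s$ and use the equation for $\sn_s$. Let $\langle\cdot\rangle$ denote a generalized limit, as $T\to\infty$, of means over $[0,T]\times[0,\ell]$. We obtain
\begin{equation}\label{eq:wr}
\frac{\Lambda_1\Omega_2-\Lambda_2\Omega_1}{\kappa_1\kappa_2}=\frac\ell4\Big\langle(\xi_2-\xi_1)(3c_1c_2-\sn_1\cdot\sn_2)-(\kappa_1c_1+\kappa_2c_2)\det(u,\sn_1,\sn_2)\Big\rangle .
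\end{equation}
No derivative of $u$ is left, and iii) follows.

\step{Step 4: Proof of iv).}
Near $i\xi$ the functions $\Lambda$ and $\Omega$ extend harmonically by reflection. The vector $\sn$ is the direction of an eigenvector of $FMF^{-1}$, so it is continuous in $z$ near $i\xi$, uniformly in $(t,s)$. In \eqref{eq:wr} let $\kappa_1,\kappa_2\to0$, divide by $\xi_2-\xi_1$, and let $\xi_2\to\xi_1=\xi$. With $c=u\cdot\sn$ this gives $J=\frac\ell4\langle3c^2-1\rangle$. On the other hand $\lambda=\frac\ell2\langle c\rangle$ by \eqref{eq:h}. We conclude with $\langle c\rangle^2\leq\langle c^2\rangle\leq1$.\qed

\section{Proofs of Propositions \ref{prop:dim} and \ref{prop:tree} and Theorem \ref{thm:rigid}}\label{s3}

We begin with the local structure of $\cH$. Near a zero $z_0\in\HH$ of $\Delta^2-1$, an element of $\cH$ is a bounded harmonic function of $z-z_0$ or of $\sqrt{z-z_0}$, and the singularity is removable in that variable. Near $i\R$ it extends by reflection. For $f,g\in\cH$, the quantities $|f|$, $fg$ and $\nabla f\cdot\nabla g$ are functions of $z$ alone. It follows that $|f|$ is subharmonic on $\HH$, that $|\nabla f|\in L^2_{\rm loc}(\overline\HH)$, and that the Laplacian of $fg$ is $2\nabla f\cdot\nabla g$. In particular Caccioppoli's inequality holds for $f$ with a universal constant. We use the coordinates
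$$
\kappa=e^\tau\sin\phi,\qquad \xi=-e^\tau\cos\phi,\qquad(\tau,\phi)\in\R\times(0,\pi).
$$
A semicircle $\{\tau={\rm const}\}$ which avoids the zeros of $\Delta^2-1$ lifts to $\Sigma$. On a lift, the elements of $\cH$ are functions in $H^1_0(0,\pi)$.

\medskip\noindent{\bf Proof of Proposition \ref{prop:dim}.}
Let $f=(f_1,\dots,f_k)$ be a row of independent elements of $\cH$, and let $G_{ij}(\tau)=\int_0^\pi f_if_j\,d\phi$. By the maximum principle and unique continuation, $G$ is positive definite. Green's formula gives
$$
G_{ij}'=2\int_0^\pi f_i\partial_\tau f_j\,d\phi=2\int_{\HH\cap\{|z|<e^\tau\}}\nabla f_i\cdot\nabla f_j,\qquad
G_{ij}''=2\int_0^\pi(\partial_\tau f_i\partial_\tau f_j+\partial_\phi f_i\partial_\phi f_j)\,d\phi .
$$
Solve $B'=\frac12B^{-T}G'$ with $B^TB=G$ at one value of $\tau$, and hence at all values. The functions $fB^{-1}$ are orthonormal on each semicircle. The matrix
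$$
\cN:=B'B^{-1}=\tfrac12B^{-T}G'B^{-1}
$$
is symmetric and non-negative, and $\cN'=\frac12B^{-T}G''B^{-1}-2\cN^2$. The entries of $\cN$ are the scalar products of $fB^{-1}$ with $(\partial_\tau f)B^{-1}$. By Bessel's inequality, the Gram matrix of $(\partial_\tau f)B^{-1}$ is $\cN^2+P$ with $P\geq0$. Let $K^0$ be the Gram matrix of $\partial_\phi(fB^{-1})$. Then
\begin{equation}\label{eq:ric}
\cN'=K-\cN^2,\qquad K=K^0+P .
\end{equation}
The Dirichlet eigenvalues of $(0,\pi)$ are $1,4,9,\dots$, so the trace of $K^0$ on any subspace of dimension $j$ is at least $1+4+\dots+j^2$.

Let $0\leq\nu_1\leq\dots\leq\nu_k$ be the eigenvalues of $\cN$. We claim that
\begin{equation}\label{eq:kyfan}
D_j:=\sum_{i\leq j}(i-\nu_i)\leq0\qquad\text{for }j=1,\dots,k .
\end{equation}
The sum $\nu_1+\dots+\nu_j$ is the least trace of $\cN$ on a subspace of dimension $j$. Its derivative is therefore, almost everywhere, the trace of $\cN'$ on a minimizing subspace. If $D_i\leq0$ for $i<j$, then \eqref{eq:ric} and summation by parts give
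$$
-D_j'\geq\sum_{i\leq j}(i+\nu_i)(i-\nu_i)=(j+\nu_j)D_j-\sum_{i<j}(1+\nu_{i+1}-\nu_i)D_i\geq(j+\nu_j)D_j .
$$
If $D_j$ were positive somewhere, it would be unbounded as $\tau\to-\infty$. But $D_j\leq j(j+1)/2$, and \eqref{eq:kyfan} follows by induction.

Suppose that $k=3$ is possible, and take $f_1=\Lambda$. Then $(\log\det G)'=2\tr\cN\geq12$. This contradicts $\det G\leq G_{11}G_{22}G_{33}\leq Ce^{10\tau}$ for large $\tau$.\qed

\medskip\noindent{\bf Proof of Proposition \ref{prop:tree}.}
We use the following theorem of Hayman \cite{Hay}. Let $U$ be subharmonic in $\HH$, with $\limsup U\leq0$ on $i\R$ and $\alpha=\sup U/\kappa<\infty$. Then $U(\kappa)/\kappa\to\alpha$ as $\kappa\to+\infty$ outside a set of finite logarithmic measure.

For $A,A'\in SL_2(\C)$, the number $2\log\|A'A^{-1}\|$ is the distance between their classes in the hyperbolic space $SU(2)\backslash SL_2(\C)$. In that space the four-point condition
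$$
d_{12}+d_{34}\leq\max(d_{13}+d_{24},\,d_{14}+d_{23})
$$
holds up to a universal additive constant. Take four elements of $\cE$ at finite mutual distances, evaluate them at $z=\kappa$, divide by $\kappa$ and apply Hayman's theorem. We find that $d$ satisfies the four-point condition exactly. Hence every finite subset of $\cE$ of finite diameter embeds isometrically in a finite metric tree \cite{Bun}. Moreover $\pos$ is $1$-Lipschitz for $d$, as one sees by letting $z=\kappa\to0$.

Let $k\geq1$ be an integer. Form a closed chain in $\cE$ by sampling $E_1$ from $0$ to $kL_1$ with mesh $\eps$, and then $E_2$ from $kL_2$ back to $0$. Since $d$ is right invariant, both jumps between $E_1$ and $E_2$ have size $d_0=d(E_1(0),E_2(0))$. Embed the chain in a finite tree, join consecutive points by geodesics, and extend $\pos$ to a $\sqrt3$-Lipschitz map on the tree. The resulting loop crosses each edge equally often in both directions, so its image in $\R^3$ has zero current. As $\eps\to0$, the two long parts of this image converge uniformly, with bounded length, to the curves $\pos E_j$ run $k$ times. Their currents $T_j$ thus satisfy
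$$
k\,|T_1(X)-T_2(X)|\leq2\sqrt3\,d_0\|X\|_\infty ,
$$
and we let $k\to\infty$.\qed

\medskip\noindent{\bf Proof of Theorem \ref{thm:rigid}.}
In case i) put $\Gamma=\gamma(0,\cdot)$. After shifts of the parameters we may assume that $\gamma_n(0,0)\to\Gamma(0)$, and that the holonomies $M_n$ converge locally uniformly to the holonomy $M$ of $\Gamma$. We have $M\not\equiv I$. In case i) this follows from Proposition \ref{prop:Omega}. In case ii) it follows from Proposition \ref{prop:tree}, applied with a constant path $E_2$. For large $n$, any compact subset of $\Sigma$ is naturally identified with a subset of $\Sigma_n$.

\step{Step 1: The limiting growth rate.}
Fix a point of $\Sigma$ where $\Lambda\neq0$, and let $b_n$ be the value of $\Omega_n/\Lambda_n$ at this point. This number measures the sliding of the parametrization along the curve, and it need not be bounded. By Proposition \ref{prop:Omega} iii),
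\begin{equation}\label{eq:tilde}
\tilde\Omega_n:=\Omega_n-b_n\Lambda_n\qquad\text{satisfies}\qquad|\tilde\Omega_n|\leq C\kappa(1+|z|)\quad\text{on }\Sigma_n ,
\end{equation}
with $C$ independent of $n$. We pass to a subsequence along which $\tilde\Omega_n\to\Omega_\infty\in\cH$ locally uniformly on $\Sigma$. This will be the subsequence of the theorem.

\step{Step 2: Compactness of the frames.}
Fix $t$, choose integers $k_n$ with $|k_n+tb_n|\leq1$, and set $E_n(s)=F_n(t,s+k_n\ell_n)$. Then $E_n(0)=F_n(t,0)M_n^{k_n}$. Since $M_n^{k}(M_n-\rho^{-1})=\rho^k(M_n-\rho^{-1})$, Proposition \ref{prop:Omega} ii) gives
$$
\|E_n(0)(M_n-\rho^{-1})\|\leq2e^{t\tilde\Omega_n+\ell_n\kappa}.
$$
Taking the difference between the two sheets, we get
\begin{equation}\label{eq:Ebound}
|\Delta_n^2-1|^{1/2}\,\|E_n(0)\|\leq2e^{C|t||\kappa|(1+|z|)+\ell_n|\kappa|}
\end{equation}
on $\HH$, and by symmetry on $\C$. Apply the maximum principle on large circles which avoid the zeros of $\Delta^2-1$. It shows that $E_n(0)$ is bounded locally uniformly in $z$.

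Consequently every subsequence has a further subsequence along which $E_n(s)\to E(s)$, locally uniformly in $(s,z)$. The path $E$ is $1$-Lipschitz for $d$, it satisfies $E(s+L)=E(s)M$, and
\begin{equation}\label{eq:Elim}
\|E(0)(M-\rho^{-1})\|\leq2e^{t\Omega_\infty+L\kappa}\quad\text{on }\Sigma .
\end{equation}
By Sym's formula, $T_{\gamma_n,t}$ converges along it to the current of $\Gamma(0)+\pos E$.

\step{Step 3: Identification.}
We claim that this current depends only on $\Gamma$ and on the class of $t\Omega_\infty$ in $\cH/\R\Lambda$. Let $E^1,E^2$ be the values at $s=0$ of two limit paths with the same class. They may come from different sequences and different times. The adjugate of $\Pi_{1/\rho}$ is $\Pi_\rho$, so that
$$
E^1(E^2)^{-1}=\sum_\rho E^1\Pi_\rho\ {\rm adj}\big(E^2\Pi_{1/\rho}\big).
$$
We estimate both factors by \eqref{eq:Elim}. The growth rates are odd, so they cancel up to a multiple of $\Lambda$. Hence $|\Delta^2-1|\,\|E^1(E^2)^{-1}\|\leq Ce^{C|\kappa|}$ on $\C$. An entire function which is a quotient of two functions of exponential type has exponential type \cite{Lev}. Thus $d(E^1,E^2)<\infty$, and the claim follows from Proposition \ref{prop:tree}.

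In particular the subsequence of Step 1 converges at every time. In case i), $\Lambda$ and $\Omega$ are independent by Proposition \ref{prop:Omega} i). Proposition \ref{prop:dim} then gives
\begin{equation}\label{eq:defa}
\Omega_\infty=a\,\Omega+b\,\Lambda\qquad\text{for some }a,b\in\R .
\end{equation}
So the class of $t\Omega_\infty$ is the one obtained from the constant sequence $\gamma$ at time $at$, and \eqref{eq:conv} follows.

In case ii), let $T^\Gamma$ be a limit for which $\Omega_\infty\notin\R\Lambda$, if there is one, and conclude in the same way. If there is none, every limit is constant in time, and we let $T_t^\Gamma$ be the current of $\Gamma$.\qed

\section{Proof of Theorem \ref{thm:real}}\label{s4}

The function $t\mapsto T_{\gamma,t}(X)$ has a Lipschitz constant which depends only on $X$ and on the length \cite[Lemma 1]{JeSm1}. Hence \eqref{eq:conv} needs to be checked only for countably many $t$ and $X$, and diagonal arguments are available. In particular, if $(m_1,a_1)$ and $(m_2,a_2)$ are realized for every closed solution, so is $(m_1m_2,a_1a_2)$. The continuous function $m_1\mapsto a_{m_1}a^*_{m/m_1}$ goes from $a_m^*$ to $a_m$ on $[1,m]$. It therefore suffices to treat $a=a_m$ and $a=a_m^*$. By scaling we assume that $m\ell=2\pi$.

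\step{Step 1: The two profiles.}
In each case we define a smooth map $\su:\R/2\pi\Z\to S^2$ with mean $e_3/m$. We also define a $\C^3$-valued function $N(y,\zeta)$, periodic in $y$, such that $N_y=i\zeta\,\su\times N$. Equivalently $\hat N_y=\frac\zeta2[\hat\su,\hat N]$. The eigenvalues $\pm R$ of $\hat N$ define a two-sheeted cover of the $\zeta$-plane, on which we define an odd function $\Theta$.

For $a=a_m$ we take a helix. With $\cos\alpha=1/m$,
\begin{gather*}
\su=(\sin\alpha\cos y,\ \sin\alpha\sin y,\ \cos\alpha),\qquad N=\zeta\su+ie_3,\\
R^2=\zeta^2+2i\zeta/m-1,\qquad\Theta=R\,(\zeta^{-2}+im\zeta^{-1}).
\end{gather*}
For $a=a_m^*$ we take a planar elastica with loops. Let $\vartheta_y=\sqrt{2\mu(a-\cos\vartheta)}$, where $\mu>0$ is such that $\vartheta(y+2\pi)=\vartheta(y)+2\pi$, and set
\begin{gather*}
\su=(\sin\vartheta,\ 0,\ \cos\vartheta),\qquad N=\zeta^2\su+i\zeta\vartheta_ye_2-\mu e_3,\\
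R^2=\zeta^4-2a\mu\zeta^2+\mu^2,\qquad\Theta=-iR/(\mu\zeta^2).
\end{gather*}
Here the mean of $\su$ is $e_3/m$ because of \eqref{eq:astar}.

In both cases $R$ does not vanish on $i\R$, and $\Theta$ is imaginary there. Near $0$ we call upper sheet the one on which $N/R\to e_3$, and near $\infty$ the one on which $N/R\to\su$. Expanding the square roots on these sheets, we find
\begin{equation}\label{eq:Theta}
\Theta=\frac i{\zeta^2}+O(\zeta^{-1})\ \text{ at }0,\qquad\Theta={\rm const}+\frac{ia}{\zeta^2}+O(\zeta^{-3})\ \text{ at }\infty ,
\end{equation}
where the constant is imaginary. The harmonic function $W_n(z)=n^{-2}\re\Theta(z/n)$ therefore satisfies $|W_n|\leq C\kappa|z|^{-3}$ over $\HH$, uniformly in $n$.

\step{Step 2: The initial curves.}
Choose a smooth loop $O:\R/2\pi\Z\to SO(3)$ with $O(s)e_3=\partial_s\gamma(0,s/m)$. No non-zero vector is parallel to all the tangents of a smooth closed curve. So there are $\mathfrak{so}(3)$-valued trigonometric polynomials $A_1,A_2,A_3$ such that the vectors $\int A_jOe_3\,ds$ span $\R^3$. With $O_x=\exp(\sum x_jA_j)O$, the map $x\mapsto\int O_xe_3\,ds$ has a non-degenerate zero at $x=0$.

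We may assume that $O$ extends to an entire function of $s$. Indeed, a smooth loop in $SO(3)$ is the product of a closed one-parameter subgroup and of finitely many exponentials of smooth periodic functions. Replacing these functions by trigonometric polynomials gives entire loops which converge smoothly to $O$. Small values of $x$ restore the closing condition. The corresponding closed solutions converge to $\gamma$, and a diagonal argument applies.

The maps $x\mapsto\int_0^{2\pi}O_x(s)\su(ns)\,ds$ converge in $C^1_{\rm loc}$ to $\frac1m\int O_xe_3\,ds$. They thus vanish at points $x_n\to0$. Let $\gamma_n$ be the closed solution of length $2\pi$ with
$$
\gamma_n(0,s)=\gamma(0,0)+\int_0^sO_{x_n}(s')\,\su(ns')\,ds' .
$$
This sequence issues from $\gamma(0,\cdot)$ with length ratio $m$. Consider any subsequence along which $\tilde\Omega_n\to a'\Omega+b\Lambda$. By the proof of Theorem \ref{thm:rigid}, it is enough to show that $a'=a$.

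Lift $O_{x_n}$ to $SU(2)$ and use it as a change of unknown. At $t=0$, the first equation of \eqref{eq:lax} becomes
\begin{equation}\label{eq:gauged}
\psi_s=\big(\tfrac z2\,\hat\su(ns)+B_n(s)\big)\psi .
\end{equation}
Here $B_n$ is periodic and entire, and it is bounded on each horizontal strip uniformly in $n$. The monodromy $M_n^\flat$ of \eqref{eq:gauged} is conjugate to $\pm M_n$, so its eigenlines label the sheets of $\Sigma_n$.

\step{Step 3: Comparison of the two covers.}
Let $\delta>0$ be small, let $C_1$ be a large fixed constant, and set
$$
\kappa_0(\varrho)=C_1\big(1+\min(\varrho^2/n,\ \delta\varrho,\ n)\big).
$$
We consider the region $\kappa\geq\kappa_0(|z|)$ and write $\zeta=z/n$. We show that, outside a small exceptional set, the two eigenlines of $M_n^\flat(z)$ are distinct and close to the two eigenlines of $\hat N(0,\zeta)$. Matching each line with the nearest one then identifies $\Sigma_n$ with the cover of Step 1.

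If $|z|\geq n/\delta$, then $\kappa\geq C_1n$, and Lemma \ref{lem:cone} applies to \eqref{eq:gauged}. Both pairs of lines have directions close to $\pm\su(0)$, and the upper sheets correspond.

If $|z|\leq\delta n$, let $\mathsf v(y)=\int_0^y(\su-e_3/m)$ and $\psi=(I+\frac z{2n}\hat{\mathsf v}(ns))Y$. Then
$$
Y_s=\big(\tfrac z{2m}\sigma_3+O(1+|z|^2/n)\big)Y,
$$
and Lemma \ref{lem:cone} applies again. Both pairs of lines have directions close to $\pm e_3$, and the upper sheets correspond.

Otherwise $\zeta$ lies in the compact set $\mathcal K=\{\delta\leq|\zeta|\leq1/\delta,\ \re\zeta\geq\delta|\zeta|\}$. The monodromy of $\psi_y=\frac\zeta2\hat\su\psi$ commutes with $\hat N(0,\zeta)$, and its trace is not constant by Lemma \ref{lem:cone}. There are finitely many points of $\mathcal K$ at which this trace equals $\pm2$, or its derivative vanishes, or $R=0$. Remove the discs of radius $\eta$ around them. We cover the rest by finitely many small discs, near each of which there is a fundamental solution
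$$
\mathsf P(y,\zeta)\,e^{y\,p(\zeta)\sigma_3}.
$$
Here $\mathsf P$ is $2\pi$-periodic in $y$, both $\mathsf P$ and $p$ are holomorphic in $\zeta$, $p$ is univalent, and ${\rm dist}(2p,i\Z)\geq2\eps$ for some $\eps=\eps(\delta,\eta)>0$. The columns of $\mathsf P(0,\zeta)$ span the eigenlines of $\hat N(0,\zeta)$. With $\psi=\mathsf P(ns)Y$, equation \eqref{eq:gauged} becomes
$$
Y_s=\big(np\,\sigma_3+A(s,ns)\big)Y,\qquad A(s,y)=\mathsf P(y)^{-1}B_n(s)\mathsf P(y).
$$

We diagonalize this system up to an exponentially small error, in the spirit of Neishtadt \cite{Nei}. Fix $\sigma>0$. For $g=\sum g_{kl}e^{iks+ily}$ consider the algebra norm $\|g\|_\sigma=\sum e^{\sigma|k|}|g_{kl}|$. Since $B_n$ is entire, $\|A\|_\sigma\leq C_\sigma$. The line spanned by $(1,g(s,ns))$ is invariant if
$$
(\partial_s+n\partial_y+2np)\,g=A_{21}+(A_{22}-A_{11})g-A_{12}g^2 .
$$
On the modes $|k|\leq\eps n$, the symbol of the left-hand side has modulus at least $\eps n$. For large $n$ the equation projected on these modes can thus be solved by contraction. The solution is holomorphic in $\zeta$ and satisfies $\|g\|_\sigma\leq C_\sigma/n$. The discarded modes of the right-hand side are uniformly $O(e^{-\sigma\eps n})$. We construct a second line $(\tilde g,1)$ in the same way. In the basis formed by these two vectors, the matrix of the system is $np\sigma_3$, plus a bounded diagonal matrix, plus $O(e^{-\sigma\eps n})$. By Gronwall's lemma, $M_n^\flat$ is conjugate by $\mathsf P(0,\zeta)(I+O(1/n))$ to
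$$
\diag(e^{q_+},e^{q_-})+O\big(e^{-\sigma\eps n}\max|e^{q_\pm}|\big),\qquad q_\pm=\pm2\pi np+O(1),
$$
with $q_\pm$ holomorphic in $\zeta$. Hence its eigenvalues are distinct, and its eigenlines tend to those of $\hat N(0,\zeta)$, uniformly outside the set where
$$
{\rm dist}(q_+-q_-,2\pi i\Z)\leq e^{-\sigma\eps n/2}.
$$
Now $(q_+-q_-)/n\to4\pi p$, which is univalent. So for large $n$ this set is covered, in the variable $z$, by at most $C_{\delta,\eta}\,n$ discs of radius $e^{-\sigma\eps n/3}$. The constant $C_{\delta,\eta}$ does not depend on $\sigma$.

The exceptional set consists of these discs and of the discs of radius $\eta n$. Let $\chi_1$ be the minimum of logarithmic cut-offs around them, between the radii $2e^{-\sigma\eps n/3}$ and $1$ for the former, and between $2\eta n$ and $\sqrt\eta\,n$ for the latter. Then $\chi_1$ vanishes near the exceptional set, and
\begin{equation}\label{eq:cap}
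\int|\nabla\chi_1|^2\leq\frac{C_\delta}{\log(1/\eta)}+\frac{C_{\delta,\eta}}\sigma .
\end{equation}
For small $\eta$ and large $n$, $\chi_1=1$ unless $\zeta$ lies in a compact subset of $\HH$ which depends only on $\delta$.

\step{Step 4: Green's formula.}
Where the covers have been identified, the vector field
$$
\mathbf j=W_n\nabla\tilde\Omega_n-\tilde\Omega_n\nabla W_n
$$
is single valued and divergence free. By \eqref{eq:tilde}, the bound on $W_n$ and Caccioppoli's inequality, for $|z|\geq1$ we have
\begin{equation}\label{eq:j}
\|\mathbf j\|_{L^2(B(z,\kappa/4))}\leq C\kappa^2|z|^{-2},
\end{equation}
with $C$ independent of all the parameters. Let $\chi_0=\min(1,(\kappa/\kappa_0(|z|)-1)^+)$. Let $\chi_2$ be the radial function which increases linearly from $0$ to $1$ on $[r,2r]$ and decreases linearly to $0$ on $[r',2r']$, where $1\ll r\ll n\ll r'$. Then
\begin{equation}\label{eq:green}
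\int\mathbf j\cdot\nabla(\chi_0\chi_1\chi_2)=0 .
\end{equation}

By \eqref{eq:j}, the term containing $\nabla\chi_1$ is at most $C_\delta\|\nabla\chi_1\|_{L^2}$. We cover the support of $\nabla\chi_0$ by discs of radius comparable to $\kappa_0$, and find that the term containing $\nabla\chi_0$ is at most
$$
C\int_{r/2}^\infty\frac{\kappa_0(\varrho)}{\varrho^2}\,d\varrho\leq C\Big(\frac1r+\delta\log\frac1\delta\Big).
$$

There remain the two annuli. For $W=\re(i/z^2)$, the flux of $W\nabla(\kappa\xi)-\kappa\xi\nabla W$ through any semicircle centered at $0$ equals $\pi$. We use \eqref{eq:Theta} and Proposition \ref{prop:Omega} i) in closed subsectors of $\HH$, where these expansions can be differentiated. The complementary thin sectors are controlled by \eqref{eq:j}. For fixed $n$, the contribution of the outer annulus tends to $-\pi a$ as $r'\to\infty$. On the inner annulus, $W_n\to W$ and $\tilde\Omega_n\to a'\Omega+b\Lambda$ as $n\to\infty$, and the limit contribution tends to $\pi a'$ as $r\to\infty$.

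In \eqref{eq:green} we now let $r'\to\infty$, $n\to\infty$, $\sigma\to\infty$, $\eta\to0$, $r\to\infty$ and $\delta\to0$, in this order. In view of \eqref{eq:cap}, we obtain $a'=a$.\qed

\section{Proof of Theorem \ref{thm:constr}}\label{s5}

\noindent{\bf Step 1: The lower bound.}
Near a point $i\xi$ where $\Delta^2\neq1$, the reflected harmonic functions $\Lambda_n$ and $\tilde\Omega_n$ converge with their derivatives. Adding a multiple of $\Lambda$ to $\Omega$ does not change $J$. So Proposition \ref{prop:Omega} iv) for $\gamma_n$ and \eqref{eq:defa} give
\begin{equation}\label{eq:aJ}
3\lambda^2/L-L/4\leq aJ\leq L/2,
\end{equation}
where $\lambda$ and $J$ refer to $\gamma$. In a parallel frame along $\gamma(0,\cdot)$, the first equation of \eqref{eq:lax} reads $\psi_s=(\frac z2\sigma_3+Q(s))\psi$ with $Q$ off-diagonal. The Riemann--Lebesgue lemma then gives the classical expansion $\Delta(z)=\cosh(\ell z/2+i\theta_0)+o(1)$ as $\xi\to\infty$, uniformly for $|\kappa|\leq1$, with a real constant $\theta_0$. Hence $\Delta$ has zeros $i\xi_j\to i\infty$, and at these points $|\lambda|=|\Delta'|\to\ell/2$. Proposition \ref{prop:Omega} iv) for $\gamma$ shows that $J\to\ell/2$ there. Thus \eqref{eq:aJ} yields $a_m\leq a\leq m$.

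\step{Step 2: The Riccati equation between the two scales.}
For the other bounds we may assume that $m>1$ and $a\neq0$. We apply the construction in the proof of Proposition \ref{prop:dim} on $\Sigma_n$, to $f_1=2\Lambda_n/\ell_n$ and $f_2=2\tilde\Omega_n$. We work on an interval $[\tau_0,\infty)$, over which all integrals in $\tau$ are taken. \emph{All the relations below hold up to errors which vanish when $n\to\infty$ and then $\tau_0\to\infty$.} We omit these errors. The constants $C$ and $c$ are universal.

Let $e_1,e_2$ be obtained from $f_1,f_2$ by the Gram--Schmidt process in $L^2(0,\pi)$. In this basis write
$$
\cN=\begin{pmatrix}\nu&\beta\\ \beta&\mu\end{pmatrix}.
$$
The basis rotates at the rate $\beta$ with respect to $fB^{-1}$, so \eqref{eq:ric} becomes
\begin{equation}\label{eq:GS}
\nu'=K_{11}-\nu^2+\beta^2,\qquad\mu'=K_{22}-\mu^2-3\beta^2,\qquad\beta'=K_{12}-2\nu\beta .
\end{equation}
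By Proposition \ref{prop:Omega} i), the Gram matrix of $(e^{-\tau}f_1,e^{-2\tau}f_2)$ tends to $\frac\pi2I$ as $\tau\to\infty$. By \eqref{eq:defa}, it equals $\frac\pi2\diag(m^{-2},a^2)$ for $|\tau-\tau_0|\leq1$. Since $G$ is convex, these limits can be differentiated. Hence $(\nu,\mu,\beta)=(1,2,0)$ at both ends of the interval. With $S=\tr\cN-3$, we also get
$$
\eps:=\log m=\int(\nu-1),\qquad\delta:=\log\frac m{|a|}=\int S,\qquad\log|a|=-\int(\mu-2).
$$

\step{Step 3: Proof that $\eps\leq C\delta$ when $\delta$ is small.}
By \eqref{eq:kyfan}, $S$ and $x=\nu_1-1$ are non-negative, and so is $q=\tr K-5$. Since $x\leq(1+S)/2$, the trace of \eqref{eq:ric} gives
$$
S'=q+2x(1+S-x)-4S-S^2\geq q+x-4S-S^2 .
$$
In particular $(\log(4+S))'\geq-S$, so that $S\leq C\delta$. Integrating, we then get $\int(q+x)\leq C\delta$. Let $1+k$, with $k\geq0$, be the value of the form $K$ on the lowest unit eigenvector of $\cN$. Then $x'=k-2x-x^2$, whence $\sup x+\int k\leq C\delta$. In particular $\frac12\leq\nu_2-\nu_1\leq2$.

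Let $\vartheta$ be the angle from the lowest eigenvector of $\cN$ to $e_1$, normalized so that $\vartheta\to0$ at infinity. Let $\tilde K$ be the off-diagonal entry of $K$ in the eigenbasis of $\cN$. From $B'=\cN B$ and \eqref{eq:ric},
$$
\vartheta'=\tfrac12(\nu_2-\nu_1)\sin2\vartheta+\frac{\tilde K}{\nu_2-\nu_1}.
$$
Since $K\geq I$, we have $\tilde K^2\leq k(3+q)$. We integrate backwards from infinity. As long as $|\vartheta|\leq\pi/4$,
$$
|\vartheta(\tau)|\leq C\int_\tau^\infty e^{-c(\tau'-\tau)}(\sqrt k+k+q)\,d\tau'\leq C\sqrt\delta .
$$
For small $\delta$ this therefore holds on the whole interval, and Young's inequality gives $\int\vartheta^2\leq C\delta$. As $\nu-1=x+(\nu_2-\nu_1)\sin^2\vartheta$, we conclude that $\sup(\nu-1)\leq C\delta$ and $\eps\leq C\delta$.

In all cases, then, $\delta\geq c\min(1,\log m)$. It follows that $1-|a|/m\geq c_0(1-1/m)$, which is the second bound of the theorem.

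\step{Step 4: The bound near $m=1$.}
We may assume that $\eps$ is small and that $|a|\geq1$. Then $\delta\leq\eps$, and Step 3 applies. Denote by $v^{(1)}$ the coefficient of $v\in L^2(0,\pi)$ on the normalized function $\sin\phi$. Let $\theta$ be the norm of the part of $e_1$ orthogonal to $\sin\phi$, so that $|e_2^{(1)}|\leq\theta$. The form
$$
\mathcal Q(v,v)=\|v_\phi\|^2-4\|v\|^2+3(v^{(1)})^2
$$
is non-negative on $H^1_0(0,\pi)$, and $\mathcal Q(e_1,e_1)+\mathcal Q(e_2,e_2)\leq\tr K^0-5$. Since $P\geq0$, it follows that
$$
K_{22}\geq4-3\theta^2,\qquad|K_{12}|\leq3\theta+q .
$$
The last equation of \eqref{eq:GS} then gives $\int\beta^2\leq C\int\theta^2+C\eps^2$. Also $|\mu-2|\leq S+\nu-1$, so that $\int(\mu-2)^2\leq C\eps^2$. Integrating the second equation of \eqref{eq:GS}, we find
\begin{equation}\label{eq:loga}
4\log|a|=\int\big(4-K_{22}+3\beta^2+(\mu-2)^2\big)\leq C\int\theta^2+C\eps^2 .
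\end{equation}

Write $|e_1|=\alpha\sin\phi+g$ with $g\perp\sin\phi$. The function $e_1$ has constant sign on the interval where $\alpha\sin\phi>\|g\|_\infty$, and $|e_1|\leq2\|g\|_\infty$ elsewhere. Hence
$$
\theta^2\leq C\|g\|_\infty^2\leq C\|g\|\,\|g_\phi\| .
$$
Moreover $\frac34\|g_\phi\|^2\leq K_{11}-1$, and the first equation of \eqref{eq:GS} gives $\int\|g_\phi\|^2\leq C\eps$.

To estimate $\|g\|$ we use that $|f_1|$ is subharmonic. Let $c_j(\tau)=e^{-\tau}\int_0^\pi|f_1|\sin j\phi\,d\phi$. Since $|\sin j\phi|\leq j\sin\phi$, we have
$$
c_j''+2c_j'-(j^2-1)c_j=\varpi_j,\qquad|\varpi_j|\leq j\,\varpi_1,
$$
where $\varpi_1$ is a non-negative measure. The function $c_1$ equals $\pi/(2m)$ near $\tau_0$ and $\pi/2$ at infinity. Its derivative vanishes at both ends, by the convexity of $e^\tau c_1$. So $\varpi_1$ has mass at most $C\eps$ on $[\tau_0,\infty)$. For each $j\geq2$, $c_j$ is bounded and vanishes at $\tau_0$, and the Green function of its equation is bounded by $e^{-(j-1)|\tau-\tau'|}/(2j)$. Thus $\int c_j^2\leq C\eps^2/j$. The norm of $e^{-\tau}f_1$ is bounded below on $[\tau_0,\infty)$. Splitting the Fourier series of $g$ at $j=1/\eps$, we get
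$$
\int\|g\|^2\leq C\eps^2\log\frac1\eps+\eps^2\int\|g_\phi\|^2\leq C\eps^2\log\frac1\eps .
$$
Therefore $\int\theta^2\leq C\eps^{3/2}\log^{1/2}(1/\eps)\leq C\eps^{4/3}$, and \eqref{eq:loga} completes the proof.\qed

\section{Additional results, examples and open questions}\label{s6}

\subsection{The average speed of a closed filament}

Jerrard and Smets bound the average speed of a closed solution in terms of its length and of its momentum, when the latter is not zero. Their Question 1 asks whether a lower bound on the size of the initial curve is enough. It is not, even for fixed length. What suffices is a lower bound on the spanning area
$$
\mathcal A(T)=\sup\{T(X)\ :\ X\in\mathcal D(\R^3,\R^3),\ \|{\rm curl}\,X\|_\infty\leq1\}.
$$

\begin{thm}\label{thm:speed}
i) For all $\ell,A>0$ there is $V$ such that every closed solution of length at most $\ell$ with $\mathcal A(T_{\gamma,0})\geq A$ satisfies $|\gamma(t,s)-\gamma(0,0)|\leq V(1+|t|)$ for all $(t,s)$.

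ii) For every integer $N=4k+1\geq5$ there is a closed solution of length $2\pi$ whose initial curve has diameter larger than $1$, and such that $|\gamma(t,s)-Nte_3|\leq1$ for all $(t,s)$.
\end{thm}
\begin{proof}
i) Otherwise there are such solutions $\gamma_n$, with $\gamma_n(0,0)=0$, and times $t_n$ with $|\gamma_n(t_n,0)|/(1+|t_n|)\to\infty$. A subsequence issues from a closed curve $\Gamma$. The area $\mathcal A$ is continuous under uniform convergence with bounded length, so the current of $\Gamma$ is not zero. Then \eqref{eq:Ebound} at $t=t_n$ and the maximum principle give $\log\|E_n(0)\|\leq C(1+|t_n|)$ for $|z|\leq1$. The left-hand side is subharmonic and vanishes on $i\R$. It is therefore at most $C'(1+|t_n|)|\kappa|$ for $|z|\leq\frac12$. Thus $|\gamma_n(t_n,0)|=|\pos E_n(0)|\leq2C'(1+|t_n|)$, a contradiction.

ii) We use the classical B\"acklund transformation, see for instance \cite{PSW}. Let $\gamma$ solve \eqref{eq:bf}, let $\zeta>0$ and $v\neq0$, and let $\sn(t,s)$ be the direction of $F(t,s)v$ at $z=\zeta$. Then $\gamma-\frac2\zeta\sn$ solves \eqref{eq:bf}, and its frame is $D(t,s)F(t,s)D(0,0)^{-1}$, where $D=\zeta I-z\hat\sn$.

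Let $\mathcal R$ be the half-turn around $e_3$, and call $\gamma$ symmetric if $\gamma(t,s+\pi)=\mathcal R\gamma(t,s)$. In that case $\gamma$ is closed of length $2\pi$, and $F(t,s+\pi)=\sigma_3F(t,s)H$ with $H=\sigma_3F(0,\pi)$. If $H(\zeta)$ is scalar, then $\sn(t,s+\pi)=\mathcal R\sn(t,s)$ for every choice of $v$, and the new solution is symmetric. Its matrix $H$ is $D(0,0)HD(0,0)^{-1}$. It is still scalar at every other positive point where $H$ was scalar.

Start from the multiply covered circle $\gamma^0=(\frac1N\cos Ns,\frac1N\sin Ns,Nt)$, which is symmetric. Its frame satisfies
$$
F(0,s)=e^{-iNs\sigma_3/2}\exp\big(\tfrac s2(z\sigma_2+iN\sigma_3)\big).
$$
Hence $H$ is scalar at the points $\zeta_j=\sqrt{N^2-4j^2}\in[\frac{\sqrt3}2N,N]$, $1\leq j\leq k$. Apply the transformations at $\zeta_1,\dots,\zeta_k$ successively, each time with $\sn(0,0)=-e_1$. We get a symmetric solution $\gamma$ with $|\gamma-\gamma^0|\leq\sum2/\zeta_j\leq1/\sqrt3$, and
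$$
\gamma(0,0)=-\gamma(0,\pi)=\Big(\frac1N+\sum_j\frac2{\zeta_j}\Big)e_1 .
$$
The last coefficient is at least $(2k+1)/N>\frac12$.
\end{proof}

\subsection{Open questions}

By \eqref{eq:defa}, the largest speed is governed by an extremal problem for odd harmonic functions on double covers of a half-plane. The elastica corresponds to two branch points on the real axis.

\begin{question}
Does $a\leq a_m^*$ always hold in Theorem \ref{thm:rigid} i)?
\end{question}

In the proof of Theorem \ref{thm:real}, the entire frames are what makes the capacity in \eqref{eq:cap} small. We do not know what happens without them.

\begin{question}
Which speed is obtained when helices are wrapped around a generic smooth, non-analytic closed curve?
\end{question}

\end{document}
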